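\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\et}{\tilde{e}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\fm}{\boldsymbol{\ft}^{\,\mv}}
\newcommand{\mm}[2]{\mathsf{m}_{#1,#2}}
\newcommand{\nn}[3]{\mathsf{n}^{#3}_{#1,#2}}
\newcommand{\Mset}{\mathsf{M}_{\leq}}
\newcommand{\Binf}{\mathsf{B}(\infty)}
\newcommand{\RCinf}{\mathsf{RC}(\infty)}
\newcommand{\rcinf}{rc_\infty}

\begin{document}

\title{Growth Diagram Description of the Rigged Configuration\\
Crystal $\mathsf{RC}(\infty)$ for Special Linear Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
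\maketitle

\begin{abstract}\noindent
Hong and Lee listed the elements of the $A_n$-type rigged configuration
crystal $\RCinf$ by recursive formulas for their row lengths and riggings.
We give a short proof of their theorem that uses only the definition of the
Kashiwara operators on rigged configurations.
The main observation is that their recursion is Fomin's local rule for the
Robinson--Schensted--Knuth correspondence, written in terms of partial sums.
The proof also identifies the elements of $\RCinf$ with zigzags of interlacing
partitions.
\end{abstract}

\section{Introduction}

Kashiwara's crystal bases~\cite{Kas91} turn many questions about a quantum
group $U_q(\mathfrak{g})$ into questions about colored graphs.
Every irreducible highest weight crystal can be recovered from the single
crystal $\Binf$ attached to $U_q^-(\mathfrak{g})$, so concrete models for this
crystal are of particular interest.

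One such model is made of rigged configurations.
These objects come from the Bethe ansatz~\cite{KKR}, and
Schilling~\cite{Sch06} equipped them with Kashiwara operators.
Salisbury and Scrimshaw~\cite{SS15} adapted the operators and showed that the
set $\RCinf$ they generate from the empty rigged configuration $\rcinf$
realizes~$\Binf$.

This construction does not say which rigged configurations occur.
For the $A_n$-type, an answer was given by Hong and Lee, whose main
theorem~\cite[Theorem~21]{HL} makes two claims.
The first is a formula for the result of applying a certain product $\fm$ of
lowering operators to~$\rcinf$.
The second is that this formula lists every element of $\RCinf$ exactly once.
They prove the first claim by an induction supported by fourteen lemmas, ten of
which are inequalities or vanishing statements for triply indexed arrays.
They deduce the second from the isomorphism $\RCinf\cong\Binf$ and the string
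parametrization of~$\Binf$~\cite{BZ93}.

The purpose of this work is to give a simpler proof of both claims, which appear
below as Theorem~\ref{thm:formula} and Theorem~\ref{thm:list}.
We show that the partitions met during the computation of $\fm\rcinf$ form a
growth diagram for the Robinson--Schensted--Knuth (RSK) correspondence, and we
treat the riggings as values of functions that count boxes by columns.
Two elementary lemmas then carry the argument.
Lemma~\ref{lem:local} is one identity for the local rule of the diagram, and it
accounts for the effect of an operator on both neighboring partitions.
Lemma~\ref{lem:step} says that the operators keep a suitably rigged partition
between two fixed ones.
The only inequalities to be carried through the induction are interlacing
conditions, and the local rule supplies these.
The same two lemmas prove the second claim, so that neither the isomorphism with
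$\Binf$ nor the string parametrization is needed.

Several ingredients are known.
The local rule and the bijection it defines on a Ferrers shape belong to Fomin's
theory of growth diagrams~\cite{Fom95,Kra06}, and we use the description of the
rule by reflections of intervals found in~\cite{Pak01,Hop}.
Lemma~\ref{lem:step} is modeled on the familiar crystal action on
Gelfand--Tsetlin patterns (cf.~\cite{KB95}).
Its consequence, Lemma~\ref{lem:strip}, is a version of~\cite[Lemma~16]{HL}, and
we follow~\cite{HL} in applying the factors of $\fm$ one at a time.
The closest work other than~\cite{HL} is~\cite{Tia16}, where a box-by-box
analysis shows that neighboring partitions interlace at intermediate stages and
leads to an algorithmic characterization of~$\RCinf$.
A different route to $\RCinf$, through the bijection with tensor products of
Kirillov--Reshetikhin crystals, is taken in~\cite{SS16}.
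We are not aware of an earlier description of $\RCinf$ by growth diagrams.
No result of the papers just mentioned is assumed in our proofs.

\section{Preliminary}

We work with the $A_n$-type throughout.
Let $\Mset$ be the set of arrays $\mv=(\mm{i}{j})$ of non-negative integers,
indexed by $i,j\geq1$ with $i+j\leq n+1$, that increase weakly with~$i$.
For $\mv\in\Mset$, set $F_{i,j}=\ft_i^{\,\mm{i}{j}}$ and
\begin{equation*}
\fm=(F_{1,n})(F_{2,n-1}F_{1,n-1})\cdots(F_{n,1}\cdots F_{2,1}F_{1,1}).
\end{equation*}

A partition $\la=(\la_1,\la_2,\dots)$ is padded with infinitely many zeros.
Its entries are called its \emph{row lengths}, and their sum is~$|\la|$.
We write $\mu\prec\la$ for the interlacing condition
$\la_1\geq\mu_1\geq\la_2\geq\mu_2\geq\cdots$.
For integers $x,k\geq0$, define
\begin{equation*}
Q_\la(x)=\sum_{l\geq1}\min\{x,\la_l\},\qquad
Q_{\la/\mu}=Q_\la-Q_\mu,\qquad
t_k(\la/\mu)=\sum_{l>k}(\la_l-\mu_l).
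\end{equation*}
When $\mu\prec\la$, the number $Q_{\la/\mu}(x)$ counts the boxes of $\la/\mu$ in
the first $x$ columns, and $t_k(\la/\mu)$ counts those below the $k$-th row.
The interlacing gives
\begin{equation}\label{eq:Qt}
Q_{\la/\mu}(\mu_k)=t_k(\la/\mu)
\quad\text{and}\quad
Q_{\la/\mu}(\la_k)=t_{k-1}(\la/\mu)
\qquad(k\geq1).
\end{equation}

We next recall the definition of $\RCinf$ from~\cite{SS15}, with the convention
on empty rows used in~\cite{SS18}.
A \emph{rigged partition} is a partition, called its shape, with an integer
\emph{rigging} attached to each row.
Rows of equal length are not ordered, and empty rows have rigging~$0$.
Given a function $J$ with $J(0)=0$, we write $[\beta;J]$ for the rigged
partition of shape~$\beta$ in which each row of length $x$ has rigging~$J(x)$.
A \emph{rigged configuration} is a sequence of $n$ rigged partitions, called its
parts.

Let $r\leq0$ be the least rigging in the $i$-th part.
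The operator $\ft_i$ adds a box to a longest row of that part with rigging~$r$,
and changes the rigging of this row to $r-1$.
The operator $\et_i$ returns $0$ if $r=0$.
Otherwise it removes a box from a shortest row with rigging~$r$, and changes the
rigging of this row to $r+1$ (a row that becomes empty is discarded).
For both operators, the remaining riggings are adjusted by the following rule,
usually stated as the preservation of coriggings.
\begin{itemize}
\item[(R)]
Suppose that the $i$-th shape changes from $\beta$ to~$\beta'$, and put
$\delta=Q_{\beta'}-Q_\beta$.
The rigging of any other row, of length~$x$, changes by $-2\delta(x)$ in the
$i$-th part, by $+\delta(x)$ in the $(i\pm1)$-th parts, and by $0$ elsewhere.
\end{itemize}
The crystal $\RCinf$ consists of all rigged configurations that can be reached
by these operators from $\rcinf$, the one whose parts are all empty.

\section{$A_3$-type Example}

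Take $\fm=(\ft_1)(\ft_2^{\,2}\ft_1^{\,2})(\ft_3^{\,3}\ft_2^{\,2}\ft_1)$.
The table shows the columns to which each factor adds boxes, together with the
resulting rigged configuration.
A row of length $x$ and rigging $r$ is written as~$x_r$.
\begin{equation*}
\begin{array}{l|l|lll}
\text{factor}&\text{columns}&\text{part 1}&\text{part 2}&\text{part 3}\\ \hline
F_{1,1}&1    &1_{-1}&\emptyset     &\emptyset\\
F_{2,1}&1,2  &1_{0} &2_{-2}        &\emptyset\\
F_{3,1}&1,2,3&1_{0} &2_{0}         &3_{-3}\\
F_{1,2}&2,3  &3_{-2}&2_{1}         &3_{-3}\\
F_{2,2}&1,3  &3_{0} &3_{-2},\,1_{-1}&3_{-1}\\
F_{1,3}&4    &4_{-1}&3_{-2},\,1_{-1}&3_{-1}
\end{array}
\end{equation*}
Let $c_{i,j}(x)$ be the number of boxes that $F_{i,j}$ places in the first $x$
columns.
Each factor $F_{i,j}$ finds the $i$-th part rigged by the function $c_{i,j}$ and
leaves it rigged by~$-c_{i,j}$.
Also, although $c_{1,2}$ and $c_{2,2}$ are different functions, they agree at
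the row lengths $3$ and $2$ of the first two parts on which $F_{2,2}$ acts.
This is why $F_{2,2}$ restores the first rigging to zero.
These two observations become Lemma~\ref{lem:strip} and Lemma~\ref{lem:local},
respectively.

\section{Computing the Lengths and Riggings}

Following~\cite[Algorithm~1]{HL}, we extend $\mv\in\Mset$ to a triply indexed
array.
Set $\nn{i}{j}{0}=\mm{i}{j}$.
For $i,j,k\geq1$ with $i+j+k\leq n+2$, taken in the lexicographic order of
$(k,j,i)$, set $\nn{1}{j}{k}=0$ and, when $i\geq2$,
\begin{equation}\label{eq:rec}
\nn{i}{j}{k}=\min\Big\{\nn{i-1}{j+1}{k-1},\
 \sum_{x=1}^{j}\nn{i}{x}{k-1}-\sum_{x=1}^{j-1}\nn{i}{x}{k}
-\sum_{x=1}^{j}\nn{i-1}{x}{k-1}+\sum_{x=1}^{j}\nn{i-1}{x}{k}\Big\}.
\end{equation}
The formula for $\fm\rcinf$ in terms of this array is given by
Definition~\ref{def:rcm} and Theorem~\ref{thm:formula} at the end of the section.
We first compute $\fm\rcinf$ without the array, starting from Fomin's local
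rule.

\begin{lemma}\label{lem:local}
Fix partitions $\alpha$ and $\beta$, and put $u_k=\max\{\alpha_k,\beta_k\}$ and
$v_k=\min\{\alpha_k,\beta_k\}$.
The rule
\begin{equation}\label{eq:local}
\la_1=u_1+a,\qquad \la_{k+1}+\mu_k=u_{k+1}+v_k\quad(k\geq1)
\end{equation}
is a bijection from the pairs $(\mu,a)$ with $\mu\prec\alpha$, $\mu\prec\beta$,
and $a\in\mathbb{Z}_{\geq0}$ to the partitions $\la$ with $\alpha\prec\la$ and
$\beta\prec\la$.
Under this bijection, $Q_{\la/\beta}(x)=Q_{\alpha/\mu}(x)$ whenever $x$ is a row
length of $\alpha$ or of~$\beta$.
\end{lemma}

\begin{proof}
The conditions on $\mu$ say that $\mu_k\in[u_{k+1},v_k]$ for all~$k$.
Those on $\la$ say that $\la_1\geq u_1$ and $\la_{k+1}\in[u_{k+1},v_k]$ for
all~$k$.
The rule reflects each of these intervals, so it is a bijection.

Let $x$ be $\alpha_l$ or $\beta_l$, and put $g(y)=\min\{x,y\}$.
We have $x\geq v_k$ if $l\leq k$, and $x\leq u_{k+1}$ if $l>k$.
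In both cases $g$ is affine on $[u_{k+1},v_k]$, and hence
$g(\la_{k+1})+g(\mu_k)=g(u_{k+1})+g(v_k)$.
We also have $g(\la_1)=x=g(u_1)$.
The sum of all these equations is
$Q_\la(x)+Q_\mu(x)=Q_\alpha(x)+Q_\beta(x)$.
\end{proof}

Summing~\eqref{eq:local} over the rows of $\la$ below the $k$-th gives
\begin{align}
t_0(\la/\beta)&=t_0(\alpha/\mu)+a,\label{eq:t0}\\
t_k(\la/\beta)&=t_k(\alpha/\mu)+v_k-\mu_k
 =\min\big\{t_{k-1}(\alpha/\mu),\ \beta_k-\mu_k+t_k(\alpha/\mu)\big\}
 \quad(k\geq1).\label{eq:tk}
\end{align}

The next lemma is the only place where we need to know which row an operator
selects.

\begin{lemma}\label{lem:step}
Let $\kappa\prec\beta\prec\la$, and let $rc$ be a rigged configuration whose
$i$-th part is $[\beta;Q_{\la/\beta}-Q_{\beta/\kappa}]$.
If $\et_i\,rc\neq0$, its $i$-th part is
$[\beta';Q_{\la/\beta'}-Q_{\beta'/\kappa}]$ for some $\beta'$ with
$\kappa\prec\beta'\prec\la$.
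The same holds for $\ft_i\,rc$, unless $\beta_1=\la_1$ and the least rigging in
the $i$-th part of $rc$ is $|\la|-2|\beta|+|\kappa|$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Qt}, the rigging $r_k$ of the $k$-th row satisfies
\begin{equation}\label{eq:rk}
r_k=t_k(\la/\beta)-t_{k-1}(\beta/\kappa),\qquad
r_k-r_{k+1}=(\la_{k+1}+\kappa_k)-(\beta_k+\beta_{k+1}).
\end{equation}
The condition $\kappa\prec\beta\prec\la$ says that $\beta_1\leq\la_1$ and that,
for every~$k$, the two numbers $\la_{k+1}$ and $\kappa_k$ lie in
$[\beta_{k+1},\beta_k]$.
If $r_k<r_{k+1}$, both numbers are therefore less than~$\beta_k$, and the
condition survives the removal of a box from row~$k$.
If $r_k>r_{k+1}$, both are greater than~$\beta_{k+1}$, and the condition
survives the addition of a box to row~$k+1$.
Now $\et_i$ shortens the last row of least rigging, and $\ft_i$ lengthens the
first.
So the new shape satisfies $\kappa\prec\beta'\prec\la$, unless $\ft_i$ acts on
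row~$1$ and $\beta_1=\la_1$.
In that case the least rigging is $r_1=|\la|-2|\beta|+|\kappa|$, which is the
stated exception.

It remains to check the riggings.
On passing from $\beta$ to $\beta'$, the function $Q_\la-2Q_\beta+Q_\kappa$
changes by~$-2\delta$, as (R) prescribes for the rows that were not selected.
For the selected row, say with $\beta'_k=\beta_k\pm1$, the first formula
of~\eqref{eq:rk} changes by~$\mp1$, which is also as prescribed.
\end{proof}

\begin{lemma}\label{lem:strip}
Let $\kappa\prec\la$ and $m=|\la|-|\kappa|$.
If the $i$-th part of $rc$ is $[\kappa;Q_{\la/\kappa}]$, then the $i$-th part of
$\ft_i^{\,m}rc$ is $[\la;-Q_{\la/\kappa}]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:step} repeatedly, starting from $\beta=\kappa$.
Each $\ft_i$ lowers the least rigging by at least one.
After $s<m$ steps this rigging is at most $-s<m-2s=|\la|-2|\beta|+|\kappa|$, so
the exception does not occur.
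After $m$ steps we have $\beta\prec\la$ and $|\beta|=|\la|$, so $\beta=\la$.
\end{proof}

We now attach a \emph{growth diagram} $(\la^{i,j})_{i,j\geq0}$ to $\mv\in\Mset$.
For $i,j\geq1$, put $a_{i,j}=\mm{i}{j}-\mm{i-1}{j}\geq0$ if $i+j\leq n+1$, where
$\mm{0}{j}=0$, and put $a_{i,j}=0$ otherwise.
Let $\la^{i,0}=\la^{0,j}=\emptyset$, and obtain the other partitions by applying
Lemma~\ref{lem:local} to each \emph{cell} $(i,j)$ in increasing order of $i+j$,
with
\begin{equation*}
(\mu,\alpha,\beta,\la,a)
=(\la^{i-1,j-1},\,\la^{i-1,j},\,\la^{i,j-1},\,\la^{i,j},\,a_{i,j}).
\end{equation*}
Adjacent partitions interlace, so $\la^{i,j}$ has at most $\min\{i,j\}$
non-empty rows.
Write $c_{i,j}=Q_{\la^{i,j}/\la^{i,j-1}}$, so that $c_{0,j}=0$.
From~\eqref{eq:t0} and Lemma~\ref{lem:local}, we have
\begin{gather}
|\la^{i,j}|-|\la^{i,j-1}|=\mm{i}{j}\quad\text{for $i+j\leq n+1$},
\label{eq:size}\\
c_{i,j}=c_{i-1,j}\quad
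\text{on the row lengths of $\la^{i,j-1}$ and of $\la^{i-1,j}$}.
\label{eq:agree}
\end{gather}

\begin{proposition}\label{prop:main}
The $i$-th part of $\fm\rcinf$ is $[\la^{i,p};c_{i-1,p+1}-c_{i,p}]$, where
$p=n-i+1$.
\end{proposition}

\begin{proof}
Read $F_{0,j}$ as the identity.
The factors of $\fm$ that affect the $i$-th part are, in order of application,
the triples $F_{i-1,l},F_{i,l},F_{i+1,l}$ for $l=1,\dots,p-1$, followed by
$F_{i-1,p},F_{i,p},F_{i-1,p+1}$.

We claim that each $F_{i,j}$ changes the $i$-th shape from $\la^{i,j-1}$
to~$\la^{i,j}$, and thus, by~(R), adds $c_{i,j}$ to the riggings of the
neighboring parts.
Suppose that this holds for all factors applied before~$F_{i,j}$.
The $i$-th part starts as $[\la^{i,0};0]$, and for $l=1,\dots,j-1$ in turn it
changes by
\begin{equation}\label{eq:cycle}
[\la^{i,l-1};0]
\xrightarrow{\ F_{i-1,l}\ }[\la^{i,l-1};c_{i,l}]
\xrightarrow{\ F_{i,l}\ }[\la^{i,l};-c_{i,l}]
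\xrightarrow{\ F_{i+1,l}\ }[\la^{i,l};0].
\end{equation}
Indeed, the outer arrows add $c_{i-1,l}$ and $c_{i+1,l}$, which may be replaced
by $c_{i,l}$ according to~\eqref{eq:agree} for the cells $(i,l)$ and $(i+1,l)$.
The middle arrow is Lemma~\ref{lem:strip} together with~\eqref{eq:size}.
The first two arrows are valid for $l=j$ for the same reasons, and this proves
the claim.

In particular, the $i$-th part is $[\la^{i,p};-c_{i,p}]$ after~$F_{i,p}$.
The remaining factor $F_{i-1,p+1}$ adds~$c_{i-1,p+1}$.
\end{proof}

To compare this with the formula of Hong and Lee, we only have to change
variables.

\begin{lemma}\label{lem:dict}
We have $\nn{i}{j}{k}=t_k(\la^{i,j+k}/\la^{i,j+k-1})$ whenever the left-hand side
is defined.
\end{lemma}

\begin{proof}
Call the right-hand side $N^k_{i,j}$.
Then $N^0_{i,j}=\mm{i}{j}$ by~\eqref{eq:size}.
Let $k\geq1$.
Since $\la^{1,j+k}$ has at most one non-empty row, $N^k_{1,j}=0$.
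Since $\la^{i,l}$ has at most $l$ non-empty rows, the two sums in
\begin{equation}\label{eq:len}
\sum_{x=1}^{j}N^{k-1}_{i,x}-\sum_{x=1}^{j-1}N^{k}_{i,x}=\la^{i,j+k-1}_k
\end{equation}
telescope to the numbers of boxes of $\la^{i,j+k-1}$ below row $k-1$ and below
row~$k$, which proves this equality.
For $i\geq2$, equation~\eqref{eq:tk} for the cell $(i,j+k)$ reads
\begin{equation*}
N^k_{i,j}=\min\big\{N^{k-1}_{i-1,j+1},\
\la^{i,j+k-1}_k-\la^{i-1,j+k-1}_k+N^k_{i-1,j}\big\}.
\end{equation*}
Substituting~\eqref{eq:len} for the two row lengths gives the
recursion~\eqref{eq:rec}.
\end{proof}

\begin{definition}[\cite{HL}]\label{def:rcm}
For $\mv\in\Mset$, the $i$-th part of $rc_\mv$ has a row for each
$1\leq k\leq n-i+1$, with
\begin{equation*}
\text{length}\quad
\sum_{x=1}^{j}\nn{i}{x}{k-1}-\sum_{x=1}^{j-1}\nn{i}{x}{k}
\qquad\text{and rigging}\quad
\nn{i}{j}{k}-\nn{i}{j}{k-1},
\end{equation*}
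where $j=n-i-k+2$.
Rows of length zero are disregarded.
\end{definition}

\begin{theorem}\label{thm:formula}
For every $\mv\in\Mset$, we have $\fm\rcinf=rc_\mv$.
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:main}, and let $j=n-i-k+2$, so that $j+k-1=p$.
The shape $\la^{i,p}$ has at most $p$ non-empty rows, and its $k$-th row has the
required length by~\eqref{eq:len}.
By~\eqref{eq:agree}, \eqref{eq:Qt}, and Lemma~\ref{lem:dict}, the rigging of
this row is
\begin{equation*}
(c_{i,p+1}-c_{i,p})(\la^{i,p}_k)
=t_k(\la^{i,p+1}/\la^{i,p})-t_{k-1}(\la^{i,p}/\la^{i,p-1})
=\nn{i}{j}{k}-\nn{i}{j}{k-1}.\qedhere
\end{equation*}
\end{proof}

\section{Identifying the Elements of $\RCinf$}

It remains to show that the elements $rc_\mv$ are distinct and exhaust~$\RCinf$.
A \emph{zigzag} is a sequence of partitions
\begin{equation*}
Z:\qquad
\emptyset=\mu^0\prec\nu^1\succ\mu^1\prec\nu^2\succ\cdots
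\prec\nu^n\succ\mu^n=\emptyset.
\end{equation*}
Set $\nu^0=\emptyset$ and $d_i=Q_{\nu^i/\mu^i}$, and let $rc(Z)$ be the rigged
configuration whose $i$-th part is $[\nu^i;d_{i-1}-d_i]$.
The growth diagram of $\mv$ contains the zigzag $Z_\mv$ given by
$\nu^i=\la^{i,n-i+1}$ and $\mu^i=\la^{i,n-i}$, and Proposition~\ref{prop:main}
states that
\begin{equation}\label{eq:zig}
\fm\rcinf=rc(Z_\mv).
\end{equation}

\begin{lemma}\label{lem:inj}
The map $\mv\mapsto Z_\mv$ is a bijection from $\Mset$ to the set of zigzags,
and the map $Z\mapsto rc(Z)$ is injective.
\end{lemma}

\begin{proof}
Choosing $\mv$ amounts to choosing arbitrary non-negative integers $a_{i,j}$ for
the cells with $i+j\leq n+1$.
Given a zigzag, place it on the antidiagonals $i+j=n$ and $i+j=n+1$, and apply
the inverse of the bijection of Lemma~\ref{lem:local} to these cells in
decreasing order of $i+j$.
The partitions obtained on the two axes are contained in $\mu^0$ or~$\mu^n$, so
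they are empty.
This procedure therefore inverts $\mv\mapsto Z_\mv$.

The partitions $\nu^i$ are the shapes of $rc(Z)$.
Once $\mu^{i-1}$ is known, so is $d_{i-1}$, and the riggings of the $i$-th part
give the values $d_i(\nu^i_k)$.
By~\eqref{eq:Qt}, these determine
\begin{equation}\label{eq:mu}
\mu^i_k=\nu^i_k-d_i(\nu^i_k)+d_i(\nu^i_{k+1}).
\end{equation}
Starting from $\mu^0=\emptyset$, we thus recover~$Z$.
\end{proof}

\begin{lemma}\label{lem:closed}
For any zigzag $Z$, both $\ft_i\,rc(Z)$ and, if it is non-zero, $\et_i\,rc(Z)$
are of the form $rc(Z')$ for a zigzag~$Z'$.
\end{lemma}

\begin{proof}
Put $\alpha=\nu^{i-1}$ and $\kappa=\mu^i$.
Let $\la$ be the partition given by~\eqref{eq:local} for this $\alpha$ and for
$(\beta,\mu,a)=(\nu^i,\mu^{i-1},1)$, so that $\la_1>\nu^i_1$.
Keep $\la$ fixed, and let $\beta$ range over the partitions with
$\kappa\prec\beta\prec\la$.
For each such~$\beta$, the inverse bijection of Lemma~\ref{lem:local} gives a
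partition $\mu$ with $\mu\prec\alpha$ and $\mu\prec\beta$; it is empty if $i=1$.
Replacing $(\mu^{i-1},\nu^i)$ by $(\mu,\beta)$ in~$Z$ gives a
zigzag~$Z^\beta$, and $Z^\beta=Z$ when $\beta=\nu^i$.

In $rc(Z^\beta)$, the function $Q_{\alpha/\mu}$ is evaluated only at row lengths
of $\alpha$ and~$\beta$, so Lemma~\ref{lem:local} lets us replace it
by~$Q_{\la/\beta}$.
The parts numbered $i-1$, $i$, and $i+1$, when they exist, are then
\begin{equation*}
[\alpha;\,d_{i-2}-Q_\la+Q_\beta],\qquad
[\beta;\,Q_{\la/\beta}-Q_{\beta/\kappa}],\qquad
[\nu^{i+1};\,Q_\beta-Q_\kappa-d_{i+1}],
\end{equation*}
and the other parts do not depend on~$\beta$.
Apply $\et_i$ or $\ft_i$ at $\beta=\nu^i$.
Since $\beta_1<\la_1$, Lemma~\ref{lem:step} shows that the effect on the middle
part is to replace $\beta$ by some $\beta'$ with $\kappa\prec\beta'\prec\la$.
By~(R), the effect on the two outer parts is to replace $Q_\beta$
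by~$Q_{\beta'}$.
The result is $rc(Z^{\beta'})$.
\end{proof}

\begin{theorem}\label{thm:list}
The map $\mv\mapsto rc_\mv$ is a bijection from $\Mset$ onto~$\RCinf$.
Moreover, $\RCinf$ is the set of all $rc(Z)$, where $Z$ is a zigzag.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:formula}, \eqref{eq:zig}, and Lemma~\ref{lem:inj}, the map is
a bijection onto the set of all $rc(Z)$, and this set lies in~$\RCinf$.
The set contains $\rcinf$ and is closed under the Kashiwara operators by
Lemma~\ref{lem:closed}, so it is all of~$\RCinf$.
\end{proof}

This completes the proof of the theorem of Hong and Lee.
It also gives a membership test.
Given a rigged configuration with shapes~$\nu^i$, compute $\mu^1,\dots,\mu^n$ in
turn from~\eqref{eq:mu}, using $d_{i-1}(\nu^i_k)$ minus the rigging of the $k$-th
row in place of $d_i(\nu^i_k)$.
The rigged configuration belongs to $\RCinf$ exactly when the outcome is a
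zigzag.

Finally, the definition of the Kashiwara operators is invariant under the
relabeling $i\mapsto n-i+1$.
This relabeling turns Theorem~\ref{thm:formula} and Theorem~\ref{thm:list} into
the second listing of $\RCinf$ given in~\cite{HL}, the one associated with
reverse tableaux.

\begin{thebibliography}{99}

\bibitem{BZ93}
A.~Berenstein and A.~Zelevinsky,
String bases for quantum groups of type $A_r$,
in \emph{I.\,M.~Gelfand Seminar}, Adv. Soviet Math. \textbf{16}, Part~1 (1993),
51--89.

\bibitem{Fom95}
S.~Fomin,
Schur operators and Knuth correspondences,
\emph{J. Combin. Theory Ser.~A} \textbf{72} (1995), 277--292.

\bibitem{HL}
J.~Hong and H.~Lee,
Rigged configuration descriptions of the crystals $\mathsf{B}(\infty)$ and
$\mathsf{B}(\lambda)$ for special linear Lie algebras,
\emph{J. Math. Phys.} \textbf{58} (2017), 101701.
Statement numbers refer to arXiv:1604.04357.

\bibitem{Hop}
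S.~Hopkins,
RSK via local transformations,
notes (2014), arXiv:2510.22082.

\bibitem{Kas91}
M.~Kashiwara,
On crystal bases of the $q$-analogue of universal enveloping algebras,
\emph{Duke Math.~J.} \textbf{63} (1991), 465--516.

\bibitem{KKR}
S.\,V.~Kerov, A.\,N.~Kirillov, and N.\,Yu.~Reshetikhin,
Combinatorics, the Bethe ansatz and representations of the symmetric group,
\emph{Zap. Nauchn. Sem. LOMI} \textbf{155} (1986), 50--64.

\bibitem{KB95}
A.\,N.~Kirillov and A.\,D.~Berenstein,
Groups generated by involutions, Gelfand--Tsetlin patterns, and combinatorics of
Young tableaux,
\emph{Algebra i Analiz} \textbf{7} (1995), 92--152.

\bibitem{Kra06}
C.~Krattenthaler,
Growth diagrams, and increasing and decreasing chains in fillings of Ferrers
shapes,
\emph{Adv. in Appl. Math.} \textbf{37} (2006), 404--431.

\bibitem{Pak01}
I.~Pak,
Hook length formula and geometric combinatorics,
\emph{S\'em. Lothar. Combin.} \textbf{46} (2001), Art.~B46f.

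\bibitem{SS15}
B.~Salisbury and T.~Scrimshaw,
A rigged configuration model for $B(\infty)$,
\emph{J. Combin. Theory Ser.~A} \textbf{133} (2015), 29--57.

\bibitem{SS16}
B.~Salisbury and T.~Scrimshaw,
Connecting marginally large tableaux and rigged configurations via crystals,
\emph{Algebr. Represent. Theory} \textbf{19} (2016), 523--546.

\bibitem{SS18}
B.~Salisbury and T.~Scrimshaw,
Rigged configurations and the $\ast$-involution,
\emph{Lett. Math. Phys.} \textbf{108} (2018), 1985--2007.

\bibitem{Sch06}
A.~Schilling,
Crystal structure on rigged configurations,
\emph{Int. Math. Res. Not.} (2006), Art.~ID 97376.

\bibitem{Tia16}
R.~Tian,
Characterization of $\mathcal{B}(\infty)$ using marginally large tableaux and
rigged configurations in the $A_n$ case via integer sequences,
arXiv:1611.07869.

\end{thebibliography}

\end{document}
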